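\documentclass{amsart}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Computable Gelfand Duality from a Distance Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the spectrum of a computably presented commutative unital $C^*$ algebra has a computably compact presentation. When the spectrum is placed in the Hilbert cube, the distance from any point to it can be read off from a single norm. We also show that the theorem holds uniformly even when no name of the unit is supplied.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Gelfand duality recovers a compact Hausdorff space $X$ from the $C^*$ algebra $C^*(X)$ of its continuous complex-valued functions. Burton, Eagle, Fox, Goldbring, Harrison-Trainor, McNicholl, Melnikov, and Thewmorakot \cite{Gelfand} showed that the recovery can be carried out effectively. The purpose of this paper is to give a simpler proof of their theorem.

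\begin{theorem}[\cite{Gelfand}]\label{thm:main}
Let $X$ be a nonempty compact metrizable space whose algebra $C^*(X)$ has a computable presentation. Then $X$ has a computably compact presentation.
\end{theorem}

The converse is due to Fox \cite{Fox}. Our proof has all the uniformity of the original one (Theorem \ref{thm:unif}). A brief additional argument removes the name of the unit that \cite{Gelfand} requires as input (Theorem \ref{thm:nounit}).

The idea is as follows. Rescaled real parts of the rational vectors embed $X$ as a set $K$ in the Hilbert cube, which we give a weighted $\ell^2$ metric $d$. For a rational point $q$ of the cube, the squared distance to $q$ is a sum of squares of coordinates, and so it defines a computable vector $h_q$ of $C^*(X)$. Then
\[
d(q,K)^2=2-\norm{2\cdot\unit-h_q}.
\]
We can therefore tell which points of a finite grid are close to $K$. These points supply both the dense sequence and the finite covers.

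The proof in \cite{Gelfand} works inside the algebra. It describes points by sequences of vectors, builds such sequences by a stage construction involving iterated polynomials, converts them to a normal form, and extracts evaluation functionals from them. It then proves density and computable compactness separately. Along the way it needs effective polynomial approximation, lattice operations, and inverses. None of these steps occurs in our proof of Theorem \ref{thm:main}, which applies only polynomials to vectors. The proof in \cite{Gelfand} is the one on which later work relies; see \cite{Evaluative,FuncCalc}.

The closest earlier argument that we know is constructive. Coquand and Spitters \cite[Theorem 3]{CS} prove, with dependent choice, that the spectrum of a separable Riesz space with normable elements is complete and totally bounded, and they deduce the Gelfand theorem of Bishop and Bridges \cite{BB}. The principle that norms determine where the spectrum lies is already central there. Their route passes through a lattice of formal open sets and a separate construction of representations, both of which the distance formula lets us skip.

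The individual ingredients of our proof have precedents. Beckus and Bellissard \cite{BeBe} locate the spectrum of one self-adjoint operator by means of norms of quadratic polynomials, and the formula above is that device in countably many variables. Eagle \cite{States} presents the state space of a $C^*$ algebra by embedding it in a product of discs. The passage from a distance function to a presentation is standard; compare \cite[Lemma 3.27 and Proposition 3.29]{DM}. Our contribution is to observe that these ideas combine into a very short proof. We prove each of them in the form needed.

Section \ref{sec:back} fixes the definitions. Section \ref{sec:classical} contains the distance formula, and Section \ref{sec:comp} contains two lemmas on computability. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Uniformity is treated in Section \ref{sec:ext}, and Section \ref{sec:concl} has closing remarks.

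\section{Background}\label{sec:back}

Our definitions are those of \cite{Fox,Gelfand}. All spaces are nonempty, all algebras are nonzero, and $0\in\N$.

A \emph{presentation} $A^\#$ of a $C^*$ algebra $A$ is a choice of a sequence that generates a dense $*$-subalgebra. A \emph{rational vector} is the value on this sequence of a $*$-polynomial over $\Q(i)$ with no constant term, and it is handed to an algorithm as that polynomial. The rational vectors are dense, but the unit $\unit$ need not be one of them. The presentation is \emph{computable} if the norm of a given rational vector can be computed to any given precision.

A \emph{name} of $f\in A$ is a sequence of rational vectors whose $k$-th term is within $2^{-k}$ of $f$, and $f$ is \emph{computable} if it has a computable name. Over a computable presentation, sums, products, and rational multiples of computable vectors are computable, and so are limits of computable sequences that converge at a known rate. The norm of a computable vector is a computable real. These facts follow from the triangle inequality and $\norm{fg}\le\norm{f}\norm{g}$, and they hold uniformly.

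A \emph{presentation} of a compact metrizable space $X$ consists of a compatible metric $d$ and a dense sequence $(a_n)_{n\in\N}$, with repetitions allowed. A \emph{total boundedness function} for it assigns to each $k$ a finite set of indices $n$ for which the open balls $B(a_n;2^{-k})$ cover $X$. The presentation is \emph{computably compact} if $d(a_m,a_n)$ is computable uniformly in $m,n$ and there is a computable total boundedness function.

Finally, a \emph{name} of a presentation, computable or not, lists the strict rational upper and lower bounds on the norms of the rational vectors, or on the distances $d(a_m,a_n)$, as the case may be.

\section{Preliminaries from classical analysis}\label{sec:classical}

Let $H=[-1,1]^\N$, with the weighted $\ell^2$ metric
\[
d(y,z)=\Big(\sum_{n\in\N}4^{-n-1}(y_n-z_n)^2\Big)^{1/2}.
\]
This metric induces the product topology, so $H$ is compact. Since $\sum_{n\ge k}4^{-n-1}=4^{-k}/3$, we have $d(y,z)^2\le 4/3$ for all $y,z$.

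Let $G_k$ be the finite set of points of $H$ whose first $k$ coordinates are integer multiples of $2^{-k}$ and whose other coordinates are $0$. Let $G=\bigcup_k G_k$. Squared distances between points of $G$ are rational and can be calculated exactly. Given $z\in H$, round its first $k$ coordinates and discard the rest. This yields $q\in G_k$ with $d(z,q)^2\le 4^{-k}/3+4^{-k}/3$. Hence
\begin{equation}\label{eq:grid}
d(z,G_k)<2^{-k}\qquad\text{for all }z\in H.
\end{equation}

\begin{lemma}\label{lm:dist}
Let $X$ be compact, let $g=(g_n)_{n\in\N}:X\to H$ be continuous, and let $K=g(X)$. For $q\in H$, define $h_q\in C^*(X)$ by
\begin{equation}\label{eq:h}
h_q=\sum_{n\in\N}4^{-n-1}(g_n-q_n\unit)^2.
\end{equation}
The terms with $n\ge m$ have total norm at most $4^{1-m}$, and
\[
d(q,K)^2=2-\norm{2\cdot\unit-h_q}.
\]
\end{lemma}

\begin{proof}
The $n$-th term has norm at most $4^{-n}$, which gives the first claim. For each $x$ we have $h_q(x)=d(g(x),q)^2\in[0,2]$. Therefore $\norm{2\cdot\unit-h_q}=2-\min_x h_q(x)=2-d(q,K)^2$.
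\end{proof}

\section{Computability-theoretic preliminaries}\label{sec:comp}

The first lemma is due to Fox in the commutative case \cite[Theorem 4.1]{Gelfand}. The general case is due to Cisneros and Eagle \cite[Appendix]{States}, who start from the same choice of $v$.

\begin{lemma}\label{lm:unit}
In any presentation of a unital $C^*$ algebra, $\unit$ is a computable vector.
\end{lemma}

\begin{proof}
Fix a rational vector $v$ with $\norm{\unit-v}<1/2$. For $k\ge1$, the polynomial $1-(1-t)^k$ has no constant term. So $\unit-(\unit-v)^k$ is a rational vector, and its distance from $\unit$ is less than $2^{-k}$.
\end{proof}

\begin{lemma}\label{lm:located}
Let $K\subseteq H$ be nonempty and closed, and suppose $d(q,K)$ is computable uniformly in $q\in G$. Then $K$ has a computably compact presentation $(K,d,(a_n)_{n\in\N})$. Moreover, from $n$ one can compute points of $G$ that approximate $a_n$ to any given precision.
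\end{lemma}

\begin{proof}
For each $k$ and each $q\in G_k$, compute a rational approximation to $d(q,K)$ with error less than $2^{-k-1}$. Put $q$ into $F_k$ if the approximation is less than $\frac32\cdot2^{-k}$. Then $F_k$ contains every $q\in G_k$ with $d(q,K)<2^{-k}$. Using \eqref{eq:grid}, we obtain the following.
\begin{enumerate}
\item[(a)] $d(z,F_k)<2^{-k}$ for every $z\in K$.
\item[(b)] $d(q,K)<2\cdot 2^{-k}$ for every $q\in F_k$.
\end{enumerate}
By (b) for $j$ and (a) for $j+1$, each point of $F_j$ is at distance less than $3\cdot2^{-j}$ from some point of $F_{j+1}$, and a finite search finds such a point. So from $k$ and $q\in F_k$ we can compute a sequence $q=q^{k},q^{k+1},\dots$ with $q^j\in F_j$ and $d(q^j,q^{j+1})<3\cdot2^{-j}$. It converges to a point $a(k,q)$, which lies in $K$ by (b), and
\begin{equation}\label{eq:rate}
d(q^j,a(k,q))<6\cdot2^{-j}\qquad\text{for all } j\ge k.
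\end{equation}

Let $(a_n)_{n\in\N}$ list the points $a(k,q)$ according to an effective listing of the pairs $(k,q)$ with $q\in F_k$. By \eqref{eq:rate}, these points can be approximated effectively from $G$, so their mutual distances are uniformly computable. By (a) and \eqref{eq:rate}, the balls of radius $7\cdot2^{-k}$ about the points $a(k,q)$ with $q\in F_k$ cover $K$. Hence $(a_n)_{n\in\N}$ is dense in $K$, and $F_{k+3}$ provides a cover by balls of radius $2^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a computable presentation of $C^*(X)$, and let $(w_n)_{n\in\N}$ be an effective list of its rational vectors. Compute integers $M_n>\norm{w_n}$, and set
\[
g_n=\frac{w_n+w_n^*}{2M_n}=\frac{\operatorname{Re}w_n}{M_n}.
\]
Each $g_n$ is a rational vector with values in $[-1,1]$, so $g=(g_n)_{n\in\N}$ is a continuous map from $X$ to $H$. Continuous real functions separate the points of $X$, and the functions $\operatorname{Re}w_n$ are dense among them. Thus $g$ is injective. Since $X$ is compact, $g$ is a homeomorphism onto the closed set $K=g(X)$.

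Let $q\in G$. By Lemma \ref{lm:unit}, the partial sums of \eqref{eq:h} are computable vectors, uniformly in $q$ and the number of terms. By Lemma \ref{lm:dist}, they converge at a known rate, so $h_q$ is computable, and so is
\[
d(q,K)=\big(2-\norm{2\cdot\unit-h_q}\big)^{1/2},
\]
uniformly in $q$. Lemma \ref{lm:located} now gives a computably compact presentation of $K$, and $g^{-1}$ carries it to $X$. \qed

\section{Applications and extensions}\label{sec:ext}

In this section $A$ is a commutative unital $C^*$ algebra with a presentation $A^\#$, which need not be computable. We identify $A$ with $C^*(X)$, where $X$ is the spectrum of $A$, and we keep the notation of Section \ref{sec:proof}.

We first recover the uniform statement \cite[Theorem 6.3]{Gelfand}, together with McNicholl's addition concerning evaluation \cite[Theorem 5.1]{Evaluative}.

\begin{theorem}\label{thm:unif}
A single oracle machine computes, from a name of $A^\#$ and a name of $\unit$, a name of a presentation of $X$ and a total boundedness function for it. The evaluation map $(f,x)\mapsto f(x)$ is uniformly computable from the same oracle.
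\end{theorem}

\begin{proof}
The only noneffective choice in the proof of Theorem \ref{thm:main} is that of $v$ in Lemma \ref{lm:unit}, and the name of $\unit$ replaces that lemma. Every other step is an algorithm that consults $A^\#$ only for approximations to norms. This proves the first assertion.

For the second, approximations to $x$ in the presentation yield approximations to $g(x)$ by points of $G$. Since $|y_n-z_n|\le2^{n+1}d(y,z)$, we can compute each $g_n(x)$. Given a rational vector $w$, find $m,n$ with $w_m=w$ and $w_n=-iw$. Then $w(x)=M_mg_m(x)+iM_ng_n(x)$. Finally, $|f(x)-w(x)|\le\norm{f-w}$ for every $f\in A$.
\end{proof}

In general, the unit cannot be computed from a name of $A^\#$, and the evaluation clause above fails without it \cite[Theorem 5.3 and Corollary 5.4]{Evaluative}. The first clause, however, survives. This was shown in \cite[Corollary 6.4]{Gelfand} when $X$ has a given finite number of components. We have not seen the general statement elsewhere. Without the unit, our method presents $X$ with one extra isolated point, and we dispose of that point by gluing it to a point of $X$.

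\begin{theorem}\label{thm:nounit}
A single oracle machine computes, from a name of $A^\#$ alone, a name of a presentation of $X$ and a total boundedness function for it.
\end{theorem}

\begin{proof}
All computations are relative to the given name. The definition of $g$ does not use the unit. Let $\zero\in H$ be the zero sequence, and let $K'=K\cup\{\zero\}$. Some $w_n$ satisfies $\norm{w_n-\unit}<1$, and then $g_n>0$ everywhere. Hence $\zero\notin K$.

We first present $K'$. For $q\in G$, let
\[
f_q=d(q,\zero)^2\,\unit-h_q=\sum_{n\in\N}4^{-n-1}(2q_ng_n-g_n^2).
\]
The $m$-th partial sum is a rational vector within $4^{-m}$ of $f_q$, so $f_q$ is computable. To compute $|f_q|$ to within $2^{-k}$, search for a rational vector $w$ with $\norm{(w^*w)^2-f_q^2}<4^{-k}$. Any $w$ close enough to $|f_q|^{1/2}$ qualifies, so the search ends. Then $\norm{w^*w-|f_q|}<2^{-k}$, because $(s-t)^2\le|s^2-t^2|$ for $s,t\ge0$. We can therefore compute
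\[
d(q,K')^2=d(q,\zero)^2-\max\{0,\max_x f_q(x)\}=d(q,\zero)^2-\tfrac12\norm{f_q+|f_q|}.
\]
The proof of Lemma \ref{lm:located} now produces a presentation $(K',d,(a_n)_{n\in\N})$ and a total boundedness function $\tau$.

Since $K$ is nonempty and $(a_n)_{n\in\N}$ is dense in $K'$, a search finds a term $p$ of this sequence with $d(p,\zero)>0$. Thus $p\in K$. For $y,z\in K'$, set
\[
\delta(z)=\min\{d(z,\zero),d(z,p)\},\qquad \rho(y,z)=\min\{d(y,z),\ \delta(y)+\delta(z)\}.
\]
Because $\delta$ is nonnegative and $1$-Lipschitz, $\rho$ is a pseudometric. The only pair of distinct points on which it vanishes is $\{\zero,p\}$, so it is a metric on $K$. As $\rho\le d$ and $(K,d)$ is compact, $\rho$ and $d$ induce the same topology on $K$.

Let $b_n=a_n$ if $a_n\in K$, and let $b_n=p$ if $a_n=\zero$. In both cases $\rho(a_n,b_n)=0$. So $\rho(b_m,b_n)=\rho(a_m,a_n)$, which we can compute without knowing which case holds. Also, $\rho(b_n,z)\le d(a_n,z)$ for all $z\in K$. Hence $(K,\rho,(b_n)_{n\in\N})$ is a presentation of $K$ with total boundedness function $\tau$, and $g^{-1}$ carries it to $X$.
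\end{proof}

\section{Conclusion}\label{sec:concl}

The effective content of Gelfand duality comes down to one fact: a norm computes a minimum, and in a Euclidean metric the squared distance to a point is a sum of squares. Once the unit is known, squaring is the only nonlinear operation on vectors that our proof of Theorem \ref{thm:main} performs. Theorem \ref{thm:nounit} also separates two tasks. A name of the unit is needed to evaluate the given vectors uniformly at points of the spectrum, but it is not needed to present the spectrum itself.

\end{document}
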